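# A short proof of the width-depth limit of controlled ResNets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muça Cirone, Lemercier and Salvi showed that randomly initialized controlled ResNets converge, as width and depth grow, to Gaussian processes whose covariances are *neural signature kernels*, and that the two limits commute for Lipschitz activations. We give a short, self-contained proof under the same hypotheses. We construct the Gaussian weight matrices so that they converge to fixed multiples of isometries on a Hilbert space. The infinitely wide network is then the Euler scheme of a controlled differential equation in that space, and the kernel is the inner product of two solutions. One Gronwall estimate handles every depth limit, with or without weight sharing. The argument also gives the joint limit, and it removes two hypotheses from the theorem for unshared weights.

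## 1 Introduction

Many residual architectures are discretized differential equations. For sequential data the relevant equations are neural controlled differential equations (CDEs) (Kidger et al., 2020), whose Euler steps are

$$h_i=h_{i-1}+f(h_{i-1})\,(x_{t_i}-x_{t_{i-1}}).$$

Muça Cirone, Lemercier and Salvi (2023), cited below as [MLS], call such a network a *controlled ResNet*. It is *homogeneous* if all layers share the random map $f$, and *inhomogeneous* if $f$ is resampled at each layer. Their main result, Theorem 4.1 of [MLS], identifies the wide and deep limit of the homogeneous network. It is a Gaussian process on path space whose kernel solves a nonlocal partial differential equation (PDE).

There are two difficulties. First, the hidden state depends on the matrix that is about to multiply it. In [MLS] this is handled by the master theorem of Tensor Programs (Yang, 2019). Second, the PDE has a meaning only while certain matrices built from its solution remain positive semidefinite. In [MLS] the solution is obtained from Cauchy estimates for a two-parameter difference scheme. We resolve both difficulties by working with the limit of the hidden state.

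### 1.1 Contributions

- We replace the master theorem by one explicit construction of the weights (Proposition A.4). It does not depend on the activation, the input paths or the partition, and it needs no treatment of degenerate covariances.
- We write the kernel as an inner product of solutions of a CDE in a Hilbert space. Its existence, its positive semidefiniteness and the exchange of limits all follow from one estimate for Euler schemes (Lemma A.3).
- We deduce the main theorem of [MLS] in full (Theorem 4.1), and its inhomogeneous companion (Theorem 3.1). In both, for Lipschitz activations, width and depth may grow together at any relative speed. In the second, the assumptions $\varphi(0)=0$ and $x\in C^{1,1/2}$ are no longer needed.

Beyond basic probability, we use Gronwall's inequality, Hermite expansions and the standard tail bound (10) on the norm of a Gaussian matrix. The inhomogeneous case also uses Itô's isometry. No result of [MLS] is assumed.

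### 1.2 Notation

Let $\mathbb X$ be the set of absolutely continuous paths $x:[0,1]\to\mathbb R^d$ with $x_0=0$ and $\dot x\in L^2$. Fix partitions $\mathcal D_M=\{0=t_0<\dots<t_M=1\}$ with mesh tending to zero. Write $\Delta t_i=t_i-t_{i-1}$ and $\Delta x_i=x_{t_i}-x_{t_{i-1}}$. Fix $\sigma_a,\sigma_A>0$ and $\sigma_b\ge0$.

On $\mathbb R^N$ we use $\langle u,v\rangle_N=u^\top v/N$ and the associated norm $|\cdot|_N$. For a matrix, $\|A\|$ is the operator norm.

The activation $\varphi:\mathbb R\to\mathbb R$ acts coordinatewise. Throughout, it is absolutely continuous and satisfies, for some $c>0$,

$$|\varphi(z)|\le c(1+|z|),\qquad |\varphi'(z)|\le ce^{c|z|}\ \text{ a.e.}\tag{1}$$

These are the hypotheses of [MLS], and every Lipschitz function satisfies them. For a positive semidefinite $2\times2$ matrix $\Sigma$, put

$$V_\varphi(\Sigma)=\mathbb E_{z\sim\mathcal N(0,\Sigma)}[\varphi(z_1)\varphi(z_2)].$$

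As in [MLS], limits of random functions on $\mathbb X$ refer to finite-dimensional distributions. A *solution* of a kernel equation for paths $x,y$ is a triple of continuous functions, indexed by $(x,x)$, $(x,y)$ and $(y,y)$. It must satisfy the integrated equation for each of the three pairs, with all arguments of $V_\varphi$ positive semidefinite.

Section 2 reviews earlier work, and Sections 3 and 4 state the theorems. The proofs are in the appendices. The main theorem needs only Appendices A and C.

## 2 Related Work

The models and limiting equations are those of [MLS]. For $\varphi=\mathrm{id}$ they recover the signature kernel of Salvi et al. (2021), up to rescaling and an additive constant. We keep two steps of their strategy. The limits are exchanged by a depth estimate that is uniform in the width, an idea they take from Hayou and Yang (2023). Uniqueness follows from Gronwall's inequality and a Lipschitz bound on $V_\varphi$. They quote that bound from Novak et al. (2019), and we prove it directly.

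Self-consistent Gaussian limits for networks with a reused matrix appear in the physics work of Sompolinsky et al. (1988). The usual rigorous method reveals the matrix along successive iterates (Bolthausen, 2014; Bayati and Montanari, 2011). It underlies Yang (2019) and the quantitative theorem of Agazzi et al. (2026) for Lipschitz nonlinearities. Lu (2021) uses it to generate a Gaussian matrix one adaptively chosen direction at a time. Reeves (2025) couples a given iteration explicitly to a conditionally Gaussian process.

These works are the closest to Proposition A.4, and the Gaussianity in its part (i) is their principle. The difference is that we reveal the matrix along samples of a *fixed orthonormal basis* of the limiting Hilbert space. The Gram matrices to be orthonormalized then tend to the identity, whereas those of the iterates may become singular. We are not aware of an earlier use of this construction.

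Viewing an infinitely wide matrix as an operator is not new. Yang and Littwin (2023) do so and derive the operator's boundedness from the master theorem. Chizat et al. (2024) do so for linear networks. Chaintron et al. (2026) describe ResNets with unshared two-layer blocks by an ODE in a Hilbert space with isonormal weights. Combinatorial approaches for polynomial nonlinearities are due to Muça Cirone, Hamdan and Salvi (2024) and to Jones and Pesenti (2025). The latter also use a basis that does not depend on the iteration.

## 3 Inhomogeneous controlled ResNets

### 3.1 The model

Set $\mathcal S^{M,N}_0(x)=a$ and

$$\mathcal S^{M,N}_{t_i}(x)=\mathcal S^{M,N}_{t_{i-1}}(x)+\sum_{k=1}^d\big(A_{k,i}\,\varphi(\mathcal S^{M,N}_{t_{i-1}}(x))+b_{k,i}\big)\Delta x^k_i .$$

The output is $\Psi^{M,N}_\varphi(x)=\psi^\top\mathcal S^{M,N}_1(x)$. Here $a,b_{k,i},\psi\in\mathbb R^N$ and $A_{k,i}\in\mathbb R^{N\times N}$. All their entries are independent centered Gaussians, with variances $\sigma_a^2$, $\sigma_b^2/\Delta t_i$, $1/N$ and $\sigma_A^2/(N\Delta t_i)$ respectively.

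### 3.2 The infinite-width-depth regime

**Theorem 3.1.** *For all $x,y\in\mathbb X$, the equation*

$$\partial_t\kappa^{x,y}=\left[\sigma_A^2V_\varphi\begin{pmatrix}\kappa^{x,x}&\kappa^{x,y}\\ \kappa^{x,y}&\kappa^{y,y}\end{pmatrix}+\sigma_b^2\right]\langle\dot x_t,\dot y_t\rangle,\qquad\kappa^{x,y}(0)=\sigma_a^2,\tag{2}$$

*has a unique solution. The kernel $\kappa_\varphi(x,y)=\kappa^{x,y}(1)$ is positive semidefinite, and*

$$\lim_{M\to\infty}\lim_{N\to\infty}\Psi_\varphi^{M,N}=\mathcal{GP}(0,\kappa_\varphi).$$

*If $\varphi$ is Lipschitz, the same limit is obtained in the opposite order, and whenever $M,N\to\infty$ together.*

*Idea of proof.* At finite width, the network is an Euler scheme for an Itô integral equation. At infinite width, an abstract isometry replaces the Itô integral. The Euler estimate uses only the norm of the integration map, so it covers both cases with constants independent of $N$. See Appendix B.

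## 4 Homogeneous controlled ResNets

### 4.1 The model

Set $S^{M,N}_0(x)=a$ and

$$S^{M,N}_{t_i}(x)=S^{M,N}_{t_{i-1}}(x)+\sum_{k=1}^d\big(A_k\,\varphi(S^{M,N}_{t_{i-1}}(x))+b_k\big)\Delta x^k_i .\tag{3}$$

The output is $\Phi^{M,N}_\varphi(x)=\psi^\top S^{M,N}_1(x)$. The entries of $a$, $b_k$, $\psi$ and $A_k$ are independent centered Gaussians, with variances $\sigma_a^2$, $\sigma_b^2$, $1/N$ and $\sigma_A^2/N$ respectively.

### 4.2 The infinite-width-depth regime

**Theorem 4.1.** *For all $x,y\in\mathbb X$, the equation*

$$\partial_s\partial_t\mathcal K^{x,y}=\big[\sigma_A^2V_\varphi(\Sigma^{x,y}(s,t))+\sigma_b^2\big]\langle\dot x_s,\dot y_t\rangle,\tag{4}$$

*where*

$$\Sigma^{x,y}(s,t)=\begin{pmatrix}\mathcal K^{x,x}(s,s)&\mathcal K^{x,y}(s,t)\\ \mathcal K^{x,y}(s,t)&\mathcal K^{y,y}(t,t)\end{pmatrix},\qquad\mathcal K^{x,y}(s,0)=\mathcal K^{x,y}(0,t)=\sigma_a^2,$$

*has a unique solution. The kernel $\mathcal K_\varphi(x,y)=\mathcal K^{x,y}(1,1)$ is positive semidefinite, and*

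$$\lim_{M\to\infty}\lim_{N\to\infty}\Phi_\varphi^{M,N}=\mathcal{GP}(0,\mathcal K_\varphi).$$

*If $\varphi$ is Lipschitz, the same limit is obtained in the opposite order, and whenever $M,N\to\infty$ together.*

*Idea of proof.* Let $H$ be the $L^2$ space of countably many independent Gaussians. We regard a vector in $\mathbb R^N$ as $N$ samples of an element of $H$. The weights can be built so that $a$, $b_k$ and $A_k$ converge to vectors $\bar a$, $\bar b_k$ and operators $J_k$ on $H$. The $J_k/\sigma_A$ are isometries with orthogonal ranges consisting of Gaussian variables. Then (3) converges to the Euler scheme of

$$Z_t(x)=\bar a+\sum_{k=1}^d\int_0^t\big(J_k\varphi(Z_s(x))+\bar b_k\big)\dot x^k_s\,ds.\tag{5}$$

Expanding $\langle Z_s(x),Z_t(y)\rangle$ gives (4). See Appendix C.

**Remark.** In this picture $\Sigma^{x,y}(s,t)$ is the Gram matrix of $Z_s(x)$ and $Z_t(y)$. This explains why (4) is nonlocal and why the argument of $V_\varphi$ is positive semidefinite.

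## 5 Conclusion and future work

Both limit theorems follow from a coupling of the weights and a dimension-free Euler estimate. The coupling uses a density argument and gives no rate in $N$. A rate would require control of the expansion of $\varphi(Z_t(x))$ in the chosen basis. Extending the coupling to the transposes $A_k^\top$ would be a first step towards treating training in the same way.

## A Preliminaries

Fix an integer $m\ge1$, which will be the number of weight matrices. Let $\gamma$ be the joint law of independent standard Gaussian coordinates $\zeta$ and $\xi_{k,i}$, for $1\le k\le m$ and $i\ge0$. Let $H=L^2(\gamma)$, and let $G\subset H$ be the closed linear span of the coordinates. Elements of $G$ are jointly centered Gaussian, so

$$\langle\varphi(f),\varphi(g)\rangle=V_\varphi\begin{pmatrix}\|f\|^2&\langle f,g\rangle\\ \langle f,g\rangle&\|g\|^2\end{pmatrix},\qquad f,g\in G.\tag{6}$$

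We use two classical facts about the normalized Hermite polynomials $h_n$ (see Janson, 1997). Their finite products in distinct coordinates form an orthonormal basis of $H$. Also, $\mathbb E[h_n(\eta)h_l(\eta')]=\delta_{nl}r^n$ for jointly Gaussian standard variables $\eta,\eta'$ with correlation $r$.

### A.1 The activation function and the map $V_\varphi$

**Lemma A.1.** *The map $\varphi:G\to H$ satisfies $\|\varphi(f)\|\le c(1+\|f\|)$ and is Lipschitz on bounded sets.*

*Proof.* The first claim is immediate from (1). By (1) and Hölder's inequality,

$$\|\varphi(f)-\varphi(g)\|\le c\,\big\|e^{c(|f|+|g|)}\big\|_{L^4}\,\|f-g\|_{L^4}.$$

Since $f$ and $g$ are jointly Gaussian, the first norm is bounded on bounded sets and the second equals $3^{1/4}\|f-g\|$. ∎

The next lemma is needed only for uniqueness.

**Lemma A.2.** *Let $\Sigma,\Sigma'$ be positive semidefinite $2\times2$ matrices with entries at most $R$, and suppose the diagonal entries of $\Sigma$ are at least $\sigma_a^2$. Then*

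$$|V_\varphi(\Sigma)-V_\varphi(\Sigma')|\le C\max_{i,j}|\Sigma_{ij}-\Sigma'_{ij}|,$$

*where $C$ depends only on $R$, $\sigma_a$ and $\varphi$.*

*Proof.* Write $\Sigma_{11}=p^2$, $\Sigma_{22}=q^2$ and $\Sigma_{12}=rpq$, with $p,q\ge0$ and $|r|\le1$. Do the same for $\Sigma'$, and let $\delta$ be the maximum in the statement. Then $|p-p'|$ and $|q-q'|$ are at most $\delta/\sigma_a$. Also $pq|r-r'|\le\delta+|pq-p'q'|$, so $|r-r'|\le C\delta$. It therefore suffices to show that $V_\varphi$ is Lipschitz in $(p,q,r)\in[0,\sqrt R]^2\times[-1,1]$.

Take unit vectors $\eta,\eta_r\in G$ with inner product $r$. Then $V_\varphi(\Sigma)=\langle\varphi(p\eta),\varphi(q\eta_r)\rangle$, which is Lipschitz in $(p,q)$, uniformly in $r$, by Lemma A.1.

For the dependence on $r$, expand $\varphi(p\,\cdot)=\sum\alpha_nh_n$ and $\varphi(q\,\cdot)=\sum\beta_nh_n$. Lemma A.1 gives

$$2\sum_n\alpha_n^2(1-r^n)=\|\varphi(p\eta)-\varphi(p\eta_r)\|^2\le C(1-r).$$

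Dividing by $1-r$ and letting $r\uparrow1$ shows that $\sum n\alpha_n^2\le C$. Likewise $\sum n\beta_n^2\le C$. Hence $V_\varphi(\Sigma)=\sum\alpha_n\beta_nr^n$ is Lipschitz in $r$, with constant at most $\sum n|\alpha_n\beta_n|\le C$. ∎

### A.2 The Euler estimate

Fix $x\in\mathbb X$. On $[t_{i-1},t_i)$ put $\rho_M(t)=t_{i-1}$ and $\dot x^M_t=\Delta x_i/\Delta t_i$. Define

$$\varepsilon_M=\|\dot x^M-\dot x\|_{L^2}+\max_i\|\dot x\|_{L^2(t_{i-1},t_i)}.$$

Averaging over a cell does not increase the $L^2$ norm on that cell, and the averages of a continuous function converge to it. By density, the first term tends to zero. The second does too, because $|\dot x|^2$ is integrable. Thus $\varepsilon_M\to0$.

Let $E,U$ be Hilbert spaces, let $Y_0\in E$, and let $I:L^2([0,1];U)\to E$ be linear with norm at most one. For $u\in E$, let $F(u):\mathbb R^d\to U$ be linear. Assume there are constants $L$ and $(L_R)_{R>0}$ with

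$$\|Y_0\|\le L,\qquad\|F(u)\|\le L(1+\|u\|),\qquad\|F(u)-F(u')\|\le L_R\|u-u'\|\ \text{ if }\|u\|,\|u'\|\le R.$$

The *scheme* is the continuous path defined, one cell at a time, by

$$Y^M_t=Y_0+I\big(\mathbf 1_{[0,t]}\,F(Y^M_{\rho_M})\,\dot x^M\big).$$

For the main theorem, $U=E$ and $I$ is the ordinary integral over $[0,1]$. In that case the scheme satisfies Euler's recursion $Y^M_{t_i}=Y^M_{t_{i-1}}+F(Y^M_{t_{i-1}})\Delta x_i$.

**Lemma A.3.** *There is a continuous path $Y$ in $E$ with*

$$Y_t=Y_0+I\big(\mathbf 1_{[0,t]}F(Y)\dot x\big),\qquad\sup_t\|Y^M_t-Y_t\|\le C\varepsilon_M.\tag{7}$$

*The constant $C$ depends only on $L$, $(L_R)$ and $\|\dot x\|_{L^2}$.*

*Proof.* The function $g(t)=1+\sup_{s\le t}\|Y^M_s\|$ satisfies

$$g(t)^2\le2(1+L)^2+2L^2\int_0^tg(s)^2|\dot x^M_s|^2\,ds.$$

By Gronwall's inequality, all the paths $Y^M$ stay in a ball of radius $R=R(L,\|\dot x\|_{L^2})$. It follows that $\|Y^M_t-Y^M_{\rho_M(t)}\|\le C\varepsilon_M$. Hence

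$$F(Y^M_{\rho_M})\dot x^M-F(Y^M)\dot x=F(Y^M_{\rho_M})(\dot x^M-\dot x)+\big(F(Y^M_{\rho_M})-F(Y^M)\big)\dot x$$

has $L^2$ norm at most $C\varepsilon_M$. So $Y^M$ satisfies the equation in (7) up to an error of at most $C\varepsilon_M$. Subtracting the equations for $M$ and $M'$ gives

$$\|Y^M_t-Y^{M'}_t\|^2\le C(\varepsilon_M+\varepsilon_{M'})^2+2L_R^2\int_0^t\|Y^M_s-Y^{M'}_s\|^2|\dot x_s|^2\,ds.$$

Gronwall's inequality yields $\sup_t\|Y^M_t-Y^{M'}_t\|\le C(\varepsilon_M+\varepsilon_{M'})$. The sequence therefore converges uniformly, and its limit satisfies (7). ∎

### A.3 The coupling

**The limiting weights.** Choose an orthonormal basis $(e_i)_{i\ge1}$ of $H$ with the following property:

> Each $e_i$ is a polynomial in $\zeta$ and the $\xi_{k,j}$ with $j<i$.

To obtain it, list the Hermite products in any order and let $e_i$ be the first unused one with this property. There is always one, since infinitely many involve only $\zeta$. Every product is eventually used, since it is eligible for all large $i$ and has finitely many predecessors in the list.

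Define $\bar a,\bar b_k\in G$ and bounded operators $J_k:H\to G$ by

$$\bar a=\sigma_a\zeta,\qquad\bar b_k=\sigma_b\xi_{k,0},\qquad J_ke_i=\sigma_A\xi_{k,i}\quad(i\ge1).$$

Since the coordinates are orthonormal, for all $f,g\in H$,

$$\langle J_kf+\bar b_k,\,J_lg+\bar b_l\rangle=\delta_{kl}\big(\sigma_A^2\langle f,g\rangle+\sigma_b^2\big),\qquad\langle J_kf+\bar b_k,\,\bar a\rangle=0.\tag{8}$$

**Sampling.** Draw independent points $\omega_1,\omega_2,\dots$ from $\gamma$. For $f\in H$ put $f^N=(f(\omega_1),\dots,f(\omega_N))$. For random vectors $u_N\in\mathbb R^N$, write

$$u_N\approx f\quad\text{if}\quad|u_N-f^N|_N\to0\text{ almost surely.}$$

The strong law of large numbers gives $\langle f^N,g^N\rangle_N\to\langle f,g\rangle$ almost surely. Consequently,

$$u_N\approx f,\ \ v_N\approx g\quad\Longrightarrow\quad\langle u_N,v_N\rangle_N\to\langle f,g\rangle\ \text{ a.s.}\tag{9}$$

The relation $\approx$ respects linear combinations, including those whose coefficients converge almost surely to constants.

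**The finite weights.** The determinant of $(e_1^N,\dots,e_N^N)$ is a polynomial in the sampled Gaussians. It is not the zero polynomial, because the $e_i$ are linearly independent, so it is almost surely nonzero. Apply Gram–Schmidt to these vectors in $\langle\cdot,\cdot\rangle_N$, and call the result $q_1,\dots,q_N$. Define

$$a=\bar a^N,\qquad b_k=\bar b_k^N,\qquad A_k=\frac{\sigma_A}N\sum_{i=1}^N\xi^N_{k,i}\,q_i^\top.$$

Thus $A_kq_i=(J_ke_i)^N$ exactly, for $i\le N$.

We use one fact from random matrix theory (Vershynin, 2012, Corollary 5.35). If an $N\times N$ matrix $A$ has independent $\mathcal N(0,\sigma_A^2/N)$ entries, then

$$\mathbb P\big(\|A\|>\sigma_A(2+r)\big)\le2e^{-Nr^2/2},\qquad r\ge0.\tag{10}$$

**Proposition A.4.**

1. *The entries of $a$, $b_k$ and $A_k$ are independent centered Gaussians, with variances $\sigma_a^2$, $\sigma_b^2$ and $\sigma_A^2/N$.*
2. *If $u_N\approx f$, then $A_ku_N\approx J_kf$.*
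3. *If $u_N\approx f$, then $\varphi(u_N)\approx\varphi(f)$.*

We refer to these as parts (i), (ii) and (iii).

*Proof.* (i) Let $\mathcal F_i$ be generated by $\zeta^N$ and the $\xi^N_{k,j}$ with $j\le i$. The vectors $a,b_k$ have the stated joint law and are $\mathcal F_0$-measurable. By the choice of basis, $q_i$ is $\mathcal F_{i-1}$-measurable.

For deterministic matrices $T_1,\dots,T_m$, write

$$\sum_k\operatorname{tr}(T_k^\top A_k)=\sum_{i=1}^NX_i,\qquad X_i=\frac{\sigma_A}N\sum_k(\xi^N_{k,i})^\top T_kq_i.$$

The variable $X_i$ is $\mathcal F_i$-measurable. Given $\mathcal F_{i-1}$, it is centered Gaussian with variance $v_i=\frac{\sigma_A^2}N\sum_k|T_kq_i|_N^2$. Because the $q_i$ form an orthonormal basis, the total variance

$$v=\sum_iv_i=\frac{\sigma_A^2}N\sum_k\operatorname{tr}(T_k^\top T_k)$$

is deterministic. Conditioning successively on $\mathcal F_{N-1},\dots,\mathcal F_0$ gives

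$$\mathbb E\Big[\exp\sum_i(\mathrm iX_i+v_i/2)\,\Big|\,\mathcal F_0\Big]=1.$$

Hence $\mathbb E[\exp(\mathrm i\sum_k\operatorname{tr}T_k^\top A_k)\mid\mathcal F_0]=e^{-v/2}$. This is the characteristic function of the required Gaussian matrices, and it does not depend on $\mathcal F_0$.

(ii) We first show that $q_i\approx e_i$ for each fixed $i$. If this holds for all $j<i$, then (9) gives

$$e_i^N-\sum_{j<i}\langle q_j,e_i^N\rangle_N\,q_j\approx e_i.$$

The norm of the left side tends to one, so $q_i\approx e_i$.

Now let $f_n=\sum_{i\le n}\langle f,e_i\rangle e_i$ and, for $N\ge n$, let $w_N=\sum_{i\le n}\langle f,e_i\rangle q_i$. Then $w_N\approx f_n$ and $A_kw_N=(J_kf_n)^N$, so

$$|A_ku_N-(J_kf)^N|_N\le\|A_k\|\,|u_N-w_N|_N+|(J_k(f_n-f))^N|_N.$$

By (i), (10) and Borel–Cantelli, $\limsup_N\|A_k\|\le3\sigma_A$ almost surely. By (9), the upper limit of the right side is therefore at most $4\sigma_A\|f-f_n\|$. Let $n\to\infty$.

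(iii) For integers $n\ge c$, put

$$\theta_n(z)=\sup_w\big(|\varphi(w)-\varphi(z)|-n|w-z|\big).$$

By (1), $|\varphi(w)-\varphi(z)|\le2c(1+|z|)+c|w-z|$. This gives $0\le\theta_n(z)\le2c(1+|z|)$. Together with the continuity of $\varphi$ at $z$, it also gives $\theta_n(z)\to0$. Now

$$|\varphi(u_N)-\varphi(f)^N|_N\le n|u_N-f^N|_N+|\theta_n(f)^N|_N\xrightarrow[N\to\infty]{\text{a.s.}}\|\theta_n(f)\|,$$

and $\|\theta_n(f)\|\to0$ by dominated convergence. ∎

### A.4 The readout

**Lemma A.5.** *Let $s^{M,N}(x)$, for $x\in\mathbb X$, be random vectors in $\mathbb R^N$. Let $\psi\sim\mathcal N(0,\mathrm{Id}/N)$ be independent of the hidden states, and put $O^{M,N}(x)=\psi^\top s^{M,N}(x)$. Suppose that*

**(a)** *there are deterministic kernels $k_M\to k$ (pointwise) such that $\langle s^{M,N}(x),s^{M,N}(y)\rangle_N\to k_M(x,y)$ in probability as $N\to\infty$.*

*Then $\lim_M\lim_NO^{M,N}=\mathcal{GP}(0,k)$. Suppose also that*

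**(b)** *there are random vectors $s^N(x)$ such that $\sup_N\mathbb E\big[1\wedge|s^{M,N}(x)-s^N(x)|_N\big]\to0$ as $M\to\infty$, for each $x$.*

*Then the same limit is obtained in the opposite order, and whenever $M,N\to\infty$ together.*

Condition (a) depends only on laws, so (a) and (b) may be checked on different realizations of the network.

*Proof.* Fix paths $x_1,\dots,x_n$ and $\lambda\in\mathbb R^n$. Integrating out $\psi$ gives

$$\chi_{M,N}:=\mathbb E\exp\Big(\mathrm i\sum_j\lambda_jO^{M,N}(x_j)\Big)=\mathbb E\exp\Big(-\tfrac12\Big|\sum_j\lambda_js^{M,N}(x_j)\Big|_N^2\Big).$$

By (a) and bounded convergence,

$$\chi_{M,N}\xrightarrow[N\to\infty]{}\chi_{M,\infty}:=e^{-\frac12\sum\lambda_j\lambda_lk_M(x_j,x_l)}\xrightarrow[M\to\infty]{}\chi:=e^{-\frac12\sum\lambda_j\lambda_lk(x_j,x_l)}.$$

Under (b), define $\chi_{\infty,N}$ with $s^N$ in place of $s^{M,N}$. The function $r\mapsto e^{-r^2/2}$ is bounded and Lipschitz, so $\delta_M:=\sup_N|\chi_{M,N}-\chi_{\infty,N}|\to0$. For every $M$,

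$$\limsup_N|\chi_{\infty,N}-\chi|\le\delta_M+|\chi_{M,\infty}-\chi|.$$

Hence $\chi_{\infty,N}\to\chi$. Finally, $|\chi_{M,N}-\chi|\le\delta_M+|\chi_{\infty,N}-\chi|$ gives the joint limit. Lévy's continuity theorem completes the proof. ∎

## B Proofs for inhomogeneous controlled ResNets

### B.1 The infinite-width-then-depth regime

**The kernel.** Take $E=G$, $U=(H\oplus\mathbb R)^d$, $Y_0=\bar a$ and

$$F(u)v=\big(v^k\sigma_A\varphi(u),\ v^k\sigma_b\big)_{k=1}^d.\tag{11}$$

Let $I$ be any linear isometry from the separable space $L^2([0,1];U)$ into the orthogonal complement of $\bar a$ in $G$, which is infinite-dimensional. By Lemma A.1, Lemma A.3 applies. It gives schemes $Z^M(x)$ converging to a path $Z(x)$. Since $I$ is an isometry,

$$\langle Z_t(x),Z_t(y)\rangle=\sigma_a^2+\int_0^t\big[\sigma_A^2\langle\varphi(Z_s(x)),\varphi(Z_s(y))\rangle+\sigma_b^2\big]\langle\dot x_s,\dot y_s\rangle\,ds.$$

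By (6), $\kappa^{x,y}(t)=\langle Z_t(x),Z_t(y)\rangle$ solves (2). It is positive semidefinite, and $\kappa^{x,x}\ge\sigma_a^2$.

Given another solution, let $\delta(t)$ be the largest difference at time $t$ among the three components. Lemma A.2 gives $\delta(t)\le C\int_0^t\delta(s)(|\dot x_s|^2+|\dot y_s|^2)\,ds$. By Gronwall's inequality, $\delta=0$.

**Fixed depth.** The same computation for the scheme shows that $\kappa_i^{x,y}=\langle Z^M_{t_i}(x),Z^M_{t_i}(y)\rangle$ is determined by $\kappa_0^{x,y}=\sigma_a^2$ and

$$\kappa_i^{x,y}=\kappa_{i-1}^{x,y}+\left[\sigma_A^2V_\varphi\begin{pmatrix}\kappa_{i-1}^{x,x}&\kappa_{i-1}^{x,y}\\ \kappa_{i-1}^{x,y}&\kappa_{i-1}^{y,y}\end{pmatrix}+\sigma_b^2\right]\frac{\langle\Delta x_i,\Delta y_i\rangle}{\Delta t_i}.\tag{12}$$

Fix $M$. Use Proposition A.4, with $m=dM$, to realize $a$ and the rescaled weights $\sqrt{\Delta t_i}\,A_{k,i}$ and $\sqrt{\Delta t_i}\,b_{k,i}$. Induction on $i$ gives $\mathcal S^{M,N}_{t_i}(x)\approx\tilde Z_i(x)$, where $\tilde Z_0=\bar a$ and

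$$\tilde Z_i(x)=\tilde Z_{i-1}(x)+\sum_k\big(J_{k,i}\varphi(\tilde Z_{i-1}(x))+\bar b_{k,i}\big)\frac{\Delta x_i^k}{\sqrt{\Delta t_i}}.$$

By (8), increments from different layers are orthogonal to each other and to $\bar a$, even for different paths. By (6) and (8), the inner products $\langle\tilde Z_i(x),\tilde Z_i(y)\rangle$ therefore also obey (12).

Now (9) gives condition (a) of Lemma A.5, with $k_M(x,y)=\langle Z^M_1(x),Z^M_1(y)\rangle\to\kappa_\varphi(x,y)$. This proves the first part of Theorem 3.1.

### B.2 Commutativity of limits

Let $\varphi$ be Lipschitz. Take independent standard Brownian motions $W^k\in\mathbb R^{N\times N}$ and $B^k\in\mathbb R^N$, independent of $a$, with the filtration generated by them and $a$. Let $E=L^2(\Omega;\mathbb R^N)$, with squared norm $\mathbb E|\cdot|_N^2$. Take $U=(E\oplus\mathbb R)^d$, $Y_0=a$, and $F$ as in (11).

On the closed subspace of adapted integrands, define

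$$I\big((f_k,g_k)_{k=1}^d\big)=\sum_k\int_0^1\Big(N^{-1/2}\,dW^k_s\,f_k(s)+g_k(s)\,dB^k_s\Big).$$

By Itô's isometry, $I$ preserves norms there. Extend it by zero on the orthogonal complement.

By induction over the cells, the scheme is adapted. At the partition points it is exactly the network with

$$A_{k,i}=\frac{\sigma_A\,\Delta W^k_i}{\sqrt N\,\Delta t_i},\qquad b_{k,i}=\frac{\sigma_b\,\Delta B^k_i}{\Delta t_i},$$

and these weights have the prescribed law. The constants $L$ and $L_R$ can be chosen independently of $N$. Lemma A.3 therefore gives a limit $\mathcal S^N(x)$ with

$$\sup_N\mathbb E\,|\mathcal S^{M,N}_1(x)-\mathcal S^N_1(x)|_N^2\le C\varepsilon_M^2.$$

This implies condition (b) of Lemma A.5 and completes the proof of Theorem 3.1. ∎

## C Proofs for homogeneous controlled ResNets

### C.1 The infinite-width-then-depth regime

**Existence.** Take $m=d$, $E=U=G$ and $Y_0=\bar a$. Let $I$ be the ordinary integral, and put

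$$F(u)v=\sum_kv^k\big(J_k\varphi(u)+\bar b_k\big).$$

By Lemma A.1, Lemma A.3 applies. The Euler schemes $Z^M(x)$ thus converge to a solution $Z(x)$ of (5). By (8),

$$\langle Z_s(x),Z_t(y)\rangle=\sigma_a^2+\int_0^s\!\!\int_0^t\big[\sigma_A^2\langle\varphi(Z_u(x)),\varphi(Z_v(y))\rangle+\sigma_b^2\big]\langle\dot x_u,\dot y_v\rangle\,dv\,du.$$

By (6), $\mathcal K^{x,y}(s,t)=\langle Z_s(x),Z_t(y)\rangle$ solves (4). It is positive semidefinite because it is an inner product. Also $\mathcal K^{x,x}(s,s)\ge\sigma_a^2$, since $Z_s(x)-\bar a$ is orthogonal to $\bar a$.

**Uniqueness.** Given another solution, let $\delta(r)$ be the largest difference on $[0,r]^2$ among the three components. Put $w=|\dot x|+|\dot y|$. By Lemma A.2,

$$\delta(r)\le C\int_0^r\!\!\int_0^r\delta(u\vee v)\,w(u)w(v)\,dv\,du\le2C\|w\|_{L^1}\int_0^r\delta(u)w(u)\,du.$$

By Gronwall's inequality, $\delta=0$.

**Convergence.** Realize the weights as in Proposition A.4 and fix $M$. The recursion (3) starts from $a=\bar a^N$. Each step applies $\varphi$, multiplies by the $A_k$, and takes a linear combination. By induction on $i$,

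$$S^{M,N}_{t_i}(x)\approx Z^M_{t_i}(x).$$

Then (9) gives condition (a) of Lemma A.5, with $k_M(x,y)=\langle Z^M_1(x),Z^M_1(y)\rangle\to\mathcal K_\varphi(x,y)$. This proves the first part of Theorem 4.1.

### C.2 Commutativity of limits

Let $\varphi$ be Lipschitz, and use the same weights for every $M$. For each realization, apply Lemma A.3 with $E=U=(\mathbb R^N,|\cdot|_N)$, the ordinary integral, $Y_0=a$ and

$$F(u)v=\sum_kv^k\big(A_k\varphi(u)+b_k\big).$$

The scheme is (3), and its limit $S^N(x)$ solves the finite-width neural CDE. Put

$$\Lambda_N=|a|_N+\sum_k\big(\|A_k\|+|b_k|_N\big).$$

On the event $\{\Lambda_N\le\ell\}$, the constants $L$ and $L_R$ can be chosen in terms of $\ell$ and $\varphi$ alone. Hence, with $C_\ell$ independent of $M$ and $N$,

$$\sup_N\mathbb E\big[1\wedge|S^{M,N}_1(x)-S^N_1(x)|_N\big]\le C_\ell\,\varepsilon_M+\sup_N\mathbb P(\Lambda_N>\ell).$$

The last term tends to zero as $\ell\to\infty$. This follows from (10) and from Markov's inequality, since $\mathbb E|a|_N^2=\sigma_a^2$ and $\mathbb E|b_k|_N^2=\sigma_b^2$. Letting $M\to\infty$ and then $\ell\to\infty$ gives condition (b) of Lemma A.5. This completes the proof of Theorem 4.1. ∎
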